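# Creation of long-lived gap solitons in repulsive Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a moving one-component condensate with repulsive interactions can be converted almost completely into a bright gap soliton by a smooth ramp of the Raman coupling in a σ⁺–σ⁻ optical trap. For a soliton of width 1/ε and a suitably shaped input, the fraction of atoms lost is at most $e^{-c/\varepsilon}$. Under an explicit condition on the dispersion relation, the soliton then survives for a time $e^{c/\varepsilon}$, although it is embedded in the continuum and its energy is indefinite. Perturbations of small relative size $\delta\ge e^{-c/\varepsilon}$ remain of that size for a number of dispersion times of order 1/δ. These results are proved for the full Gross-Pitaevskii equation in one, two and three dimensions.

PACS numbers: 03.75.Lm, 03.75.Mn, 05.45.Yv

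## I. INTRODUCTION

A repulsive condensate can carry a bright soliton if its atoms have a negative effective mass. Zobay, Wright and Meystre [1] proposed to achieve this with two Zeeman sublevels coupled by the counterpropagating beams of a dipole trap. Without transverse motion and second derivatives, their equations reduce to those of the optical gap soliton [2]. For the unreduced equations they performed two-dimensional simulations in which the coupling is switched on suddenly. In their main example about 500 of 2900 atoms form an oscillating packet, displayed after 100 characteristic times.

Gap solitons have since been observed in optical lattices [3], and the Hamiltonian of Ref. [1] has become familiar as that of a spin-orbit-coupled condensate. Adiabatic loading of its lower branch and negative-mass dynamics have both been demonstrated [4,5]. The closest later study of its solitons is that of Achilleos *et al.* [6], who obtained an effective nonlinear Schrödinger (NLS) equation by a formal multiscale expansion and tested it numerically.

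These studies leave the lifetime open. The kinetic energy closes the gap, and computations indicate that the stationary solitons of Ref. [2] do not persist when it is included [7]. The standard justification of the NLS approximation covers a fixed number of dispersion times $\varepsilon^{-2}$ [8]. Nonlinear adiabatic theorems treat bound states of a potential [9–11], and do not address the subsequent fate of a self-trapped packet in the continuum.

The aim of this article is to control both the creation and the lifetime in the unreduced equation. We prove that the loss can be made exponentially small and the lifetime exponentially long in the soliton width. To our knowledge neither bound was previously available for this system. The main new ingredient is a stability argument that allows for negative-energy radiation and for resonant emission of atom pairs.

Section II introduces the model. Section III constructs the soliton and states the results, which are proved in Secs. IV and V. Section VI summarizes them and their limitations.

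## II. THE MODEL

We use the scaled units of Ref. [1] and remove the recoil phases $\exp[\pm iz/(2M)-it/(4M)]$ from the two components. For repulsive interactions the spinor $\phi=(\phi_1,\phi_{-1})^T$ obeys

$$i\partial_t\phi=\left[-M\Delta+\sigma_3D-\kappa f(y)+g(t)f(y)\sigma_1\right]\phi+|\phi|^2\phi . \tag{1}$$

Here $D=-i\partial_z$, $y\in\mathbb R^{d-1}$ with $d\le3$, and $f$ is a Gaussian with maximum $f(0)=1$. For $d=1$ we put $f=1$. The parameters $M>0$ and $\kappa>0$ measure the kinetic energy and the trap depth. Equation (8) of Ref. [1] corresponds to $\kappa=g=1$. We allow the coupling $g$ to rise from 0 to 1 at fixed confinement. At constant $g$, Eq. (1) is globally well posed in $H^1$, preserves $H^2$ regularity, and conserves atom number, axial momentum and energy [12].

At axial wave number $k$ the linear part is the real operator

$$H(k,g)=Mk^2+k\sigma_3-M\Delta_y-\kappa f+gf\sigma_1 .$$

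The bottom $\omega(k,g)$ of its spectrum is an isolated eigenvalue, because an attractive well always binds in one or two transverse dimensions. For $g>0$ it is simple, by the Perron-Frobenius theorem applied to $\sigma_3H\sigma_3$. For $g=0$ and $k>0$ it is also simple, with a $k$-independent eigenvector $\chi_{\rm in}$ in the state $|-1\rangle$. We write $\omega(k)=\omega(k,1)$.

A negative mass occurs in every such trap with $M<1/2$. Indeed, let $\chi$ be the normalized ground state of $h=-M\Delta_y-(\kappa+1)f$. Second-order perturbation theory and Jensen's inequality give

$$\omega''(0)=2M-2\langle\chi,[h+2f-\omega(0)]^{-1}\chi\rangle\le 2M-\frac1{\langle\chi,f\chi\rangle}\le2M-1 . \tag{2}$$

We fix any carrier $p$ with $\omega''(p)<0$. Let $\chi_k$ be the real normalized ground state of $H(p+k,1)$, chosen analytic in $k$, and set

$$v=\omega'(p),\qquad \beta=-\tfrac12\omega''(p),\qquad \gamma=\int|\chi_0|^4dy,\qquad \mu=\beta\varepsilon^2 .$$

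The substitution $\phi=\exp\{ipz-i\int^t[\omega(p,g)+\mu]\}\,u(y,z-vt,t)$ yields

$$i\partial_tu=\left[H(p+D,g)-\omega(p,g)-vD-\mu\right]u+|u|^2u . \tag{3}$$

For $g=1$ the bracket is $L(D)-\mu$, where $L(k)=H(p+k,1)-\omega(p)-vk$. The lowest eigenvalue of $L(k)$ is $\Omega(k)=-\beta k^2+O(k^3)$.

Throughout, ε is sufficiently small. Positive constants $c,C$ may depend on the trap and on $p$, and $X\lesssim Y$ means $X\le CY$. A quantity bounded by $Ce^{-c/\varepsilon}$ is called *negligible* and denoted by $\mathcal E$. The $L^2$ norm is $\|\cdot\|$, a hat denotes the Fourier transform in $z$, and $1_S$ restricts $k$ to a set $S$. The bilinear product in $y$ and spin is $(\cdot,\cdot)$.

We need two further norms. For $0\le\sigma\le1$ the first is

$$[u]_\sigma^2=\frac1\varepsilon\int\Big(1+\frac{k^2}{\varepsilon^2}\Big)e^{2\sigma|k|/\varepsilon}\Big(\|\hat u(k)\|_{H^2_y}+k^2\|\hat u(k)\|_{L^2_y}\Big)^2dk .$$

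It is of order one for a packet of amplitude ε and width 1/ε. Since $H^2_y$ is an algebra contained in $L^\infty_y$, the Cauchy-Schwarz and Young inequalities give

$$\int e^{\sigma|k|/\varepsilon}\|\hat u(k)\|_{L^\infty_y}dk\lesssim\varepsilon[u]_\sigma,\qquad [u_1u_2]_\sigma\lesssim\varepsilon[u_1]_\sigma[u_2]_\sigma . \tag{4}$$

The second is the energy norm. Writing $w=w_\parallel(z)\chi_0+w_\perp$ with $(\chi_0,w_\perp)=0$, we put

$$\|w\|_E^2=\varepsilon^2\|w_\parallel\|^2+\|\partial_zw_\parallel\|^2+\|w_\perp\|_{H^1}^2 .$$

## III. GAP SOLITONS

### A. Reduced soliton equations

Let $\mathcal N(u)=1_{|k|\le k_1}(|u|^2u)$, where the small constant $k_1$ is fixed in Sec. IV. This cutoff only serves to construct comparison functions. We solve $(L-\mu)Q+\mathcal N(Q)=0$ in the form $\hat Q=a\chi_k+b$ with $(\chi_k,b)=0$, that is,

$$a=\frac{(\chi_k,\hat{\mathcal N})}{\mu-\Omega(k)},\qquad b=-R\hat{\mathcal N}. \tag{5}$$

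Here $R$ inverts $L(k)-\mu$ on the complement of $\chi_k$ and vanishes on $\chi_k$. By Eq. (4) the second equation is a contraction. It determines $b$ as a function of $a$, of size $O(\varepsilon^2)$ in $[\cdot]_1$ together with its derivative.

Now put $a(k)=\hat A(K)$, $K=k/\varepsilon$. We work in the space of real $\hat A$ with

$$\int(1+K^2)e^{2|K|}|\hat A|^2dK<\infty, \tag{6}$$

which Eq. (5) preserves. The multiplier $\varepsilon^21_{|k|\le k_1}/(\mu-\Omega)$ is $O((1+K^2)^{-1})$ and differs from $[\beta(1+K^2)]^{-1}$ by $O(\varepsilon)$, uniformly in $K$. Replacing $1_{|k|\le k_1}\chi_k$ by $\chi_0$ in any factor costs $O(\varepsilon|K|)$, and the multiplier absorbs the extra power of $K$. The equation for $A$ is therefore an $O(\varepsilon)$ perturbation, in $C^1$ on bounded sets, of

$$A=\frac\gamma\beta(1-\partial^2)^{-1}|A|^2A,\qquad\text{solved by}\quad A_0=\sqrt{2\beta/\gamma}\ \mathrm{sech}.$$

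The linearization at $A_0$ is the identity minus a Hilbert-Schmidt operator, since the transform of $\mathrm{sech}^2$ decays as $|K|e^{-\pi|K|/2}$. Its only zero modes are $iA_0$ and $A_0'$ [13]. Both have imaginary transforms and are thus excluded. The implicit function theorem gives a solution $(a_Q,b_Q)$ with $A=A_0+O(\varepsilon)$ and $[b_Q]_1\lesssim\varepsilon^2$. In particular,

$$[Q]_1\lesssim1,\qquad [Q-\varepsilon A_0(\varepsilon z)\chi_0]_{1/2}\lesssim\varepsilon,\qquad \|Q\|_E+\varepsilon^{-1}\|\partial_zQ\|_E\lesssim\varepsilon^{3/2}. \tag{7}$$

The residual $r=(L-\mu)Q+|Q|^2Q$ in the full equation is supported in $|k|\ge k_1$, so $[r]_{1/2}$ is negligible. Following the usage of Ref. [1], we call $Q$ a gap soliton. The relative distance of a state from it is

$$\operatorname{dist}(u)=\varepsilon^{-3/2}\inf_{\theta,Z}\|u-e^{i\theta}Q(y,z-Z)\|_E .$$

If $\operatorname{dist}(u)\le\delta$, the deviation from the soliton contains a fraction $O(\delta^2)$ of the atoms.

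### B. Resonance picture

The soliton lies just above a local maximum of Ω, while $\Omega(k)\to+\infty$ at large $|k|$. Single atoms can therefore escape at the outer zeros of Ω. This is the analogue of the exponentially weak Cherenkov radiation of optical solitons [14].

Pair emission is a greater threat. Two soliton atoms can scatter to wave numbers $\pm k$ with opposite energies, and the coupling for this process is of order $\varepsilon^2$. It could amplify a perturbation within one dispersion time. One expects it to be harmless if both atoms leave the soliton quickly. We accordingly call the carrier $p$ **regular** if:

* **(R1)** For every $k$, the essential spectrum of $L(k)$ lies in $(0,\infty)$.
* **(R2)** Whenever $\lambda\in\operatorname{spec}L(k)$ and $-\lambda\in\operatorname{spec}L(-k)$ with $(k,\lambda)\ne(0,0)$, both are simple isolated eigenvalues whose branches have nonzero slope there.

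*In one dimension, for every $M<1/2$, all but finitely many negative-mass carriers are regular.* Condition (R1) is empty in this case. The branches are $Mk^2\pm s(k)-\kappa$ with $s(k)=\sqrt{1+k^2}$, and the mass is negative when $2Ms(p)^3<1$. A pair involving the upper branch has total energy at least $2s(p)-2|p|>0$, because $|s(k+p)-s(k-p)|\le2|p|$.

A pair on the lower branch is resonant when $s(p+k)+s(p-k)=2X$, where $X=s(p)+Mk^2$. Then $s(p\pm k)=X\pm pk/X$. Squaring gives, for $k\neq0$,

$$MX^3+[Ms(p)-1]X^2+p^2=0 .$$

This cubic is nonnegative at $X=0$ and equals $2Ms(p)^3-1<0$ at $X=s(p)$. It thus has exactly one root above $s(p)$, and this root is simple. There is a single resonant pair $\pm k_r$, and the slopes $\Omega'(\pm k_r)$ are analytic, algebraic functions of $p$. At $p=0$ they equal $\pm k_rM(1-2M)/(1-M)\neq0$, so they have only finitely many zeros.

*A carrier that is regular in one dimension is also regular for $d=2,3$ when κ is sufficiently large.* As $\kappa\to\infty$, the ground state of $-M\Delta_y-\kappa f$ concentrates at $y=0$ and its distance from the remaining spectrum diverges [15]. The other terms of $H(k,1)$ stay bounded for bounded complex $k$. The two lowest branches of $L(k)$ therefore converge locally to their one-dimensional counterparts, with derivatives, while the rest of the spectrum tends to $+\infty$. Large $|k|$ plays no role, since $L(k)\ge Mk^2/2-C$ uniformly in κ. Thus (R1) holds and only lower-branch pairs can resonate. Finally, $[\Omega(k)+\Omega(-k)]/k^2$ converges locally uniformly, so its zeros lie near $\pm k_r$, where the slopes are nonzero.

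### C. Soliton estimates

**Result 1 (stability).** *Let $p$ be regular and $g=1$. There are $c,C,\delta_0>0$ such that, for small ε and $e^{-c/\varepsilon}\le\delta\le\delta_0$, every $H^1$ solution of Eq. (3) with $\operatorname{dist}(u(0))\le\delta$ satisfies*

$$\operatorname{dist}(u(t))\le C\delta\qquad\text{for }0\le t\le \frac{c}{\varepsilon^2\delta}.$$

To create the soliton we start at $t=-T$ and apply the ramp

$$g(t)=\tfrac12\left[1+\tanh(\sinh\varepsilon t)\right],\qquad |t|\le T=\varepsilon^{-1}\ln(1/\varepsilon), \tag{8}$$

with $g=1$ afterwards. The ramp is much shorter than one dispersion time.

**Result 2 (creation).** *Let $p>0$ and $\omega''(p)<0$, and let ε be small.*

*(a) There is an initial state entirely in the sublevel $|-1\rangle$, with*

$$[u(-T)-\varepsilon A_0(\varepsilon z)\chi_{\rm in}]_0\lesssim\varepsilon\ln(1/\varepsilon),$$

*for which $\operatorname{dist}(u(t))\le e^{-c/\varepsilon}$ when $T\le t\le c\varepsilon^{-3}$. If $p$ is regular, this bound holds for*

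$$T\le t\le e^{c/\varepsilon}.$$

*(b) For any fixed complex profile $A$ satisfying Eq. (6), the input $u(-T)=\varepsilon A(\varepsilon z)\chi_{\rm in}$ gives*

$$\operatorname{dist}(u(T))\le C\|A-A_0\|_{H^1}+C_A\,\varepsilon\ln(1/\varepsilon).$$

Part (b) and Result 1 show that fine tuning is needed only for the exponential bounds. At a regular carrier, a plain hyperbolic secant already has a yield tending to one and a lifetime of at least $c\varepsilon^{-3}/\ln(1/\varepsilon)$.

## IV. SOLITON CREATION

We prove Result 2 by an iteration in a shrinking complex time domain, stopped after about 1/ε steps. This device comes from exponentially accurate averaging and adiabatic theory [16,17].

### A. Iteration

Let $\mathcal D_\varrho=\{|\mathrm{Re}\,t|<T+\varrho,\ |\mathrm{Im}\,t|<\varrho\}$ for $\varrho\le\varrho_0=s_0/\varepsilon$, with $s_0$ a small constant. The function (8) is holomorphic there, takes values in a small neighborhood of $[0,1]$, and obeys $|\dot g|\lesssim\varepsilon e^{-\varepsilon|\mathrm{Re}\,t|}$. In the squares $\mathcal S_\pm$ of half-side ϱ centered at $\pm T$, it differs negligibly from 1 and 0, respectively.

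For small $|k|$, the bracket in Eq. (3) has a holomorphic simple eigenvalue $\nu(k,t)$ continuing its lowest one, with $|\nu|\le C_0|k|+\mu$. Normalize the eigenvector $\chi(k,t)$ by $(\chi,\chi)=1$, so that $(\chi,\dot\chi)=0$. Let $R(k,t)$ be the corresponding reduced inverse. In $\mathcal N$ we continue $\bar u$ as $\overline{u(\bar t)}$.

Choose $t_0=\pm T$ and time-independent $a_0,b_0$, supported in $|k|\le k_1$ and bounded in $[\cdot]_1$. With $\hat u_n=a_n\chi+b_n$, define

$$\begin{aligned} i\dot a_{n+1}&=\nu a_{n+1}+(\chi,\hat{\mathcal N}(u_n))+i(\dot\chi,b_n),\qquad a_{n+1}(t_0)=a_0,\\ b_{n+1}&=R\big[ia_n\dot\chi+i\dot b_n-\hat{\mathcal N}(u_n)\big].\end{aligned} \tag{9}$$

We measure the $n$th iterate by the supremum of $[\cdot]_{\sigma(t)}$ over $\mathcal D_{\varrho_0-n\ell}$. Here $\sigma(t)=1-C_0\varepsilon|\mathrm{Im}\,t|\ge1/2$, and ℓ is a constant.

Integrate the first equation along the real axis and then vertically. The decrease of $\sigma(t)$ compensates the growth of $\exp(-i\int\nu)$. The path has length $O(T)$, and $\int\|\dot\chi\|\,|dt|\lesssim1$ along it. In the second equation, Cauchy's inequality bounds $\dot b_n$ by $\ell^{-1}e^{C_0k_1\ell}$ times the norm of $b_n$.

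Let $\Delta a_n$ and $\Delta b_n$ be the norms of $a_n-a_{n-1}$ and $b_n-b_{n-1}$. If $C_0k_1\ell\le1$, Eq. (4) gives, on bounded sets,

$$\begin{aligned}\Delta a_{n+1}&\le C\varepsilon^2T(\Delta a_n+\Delta b_n)+C_1\Delta b_n,\\ \Delta b_{n+1}&\le C\varepsilon(\Delta a_n+\Delta b_n)+(C_1/\ell)\Delta b_n ,\end{aligned}$$

with $C_1$ independent of ℓ, $k_1$ and the data. We fix $\ell=8C_1$ and then $k_1\le1/(C_0\ell)$. Since $\varepsilon^2T\to0$, the quantity $\Delta a_n+4C_1\Delta b_n$ is at least halved in each step. The first step is $O(1)$, so the iterates remain bounded.

We stop at $n=\lfloor\varrho_0/2\ell\rfloor$ and call the result $u_{\rm app}$, with components $a,b$. For real $t$, its residual in Eq. (3) has two parts. One consists of differences of consecutive iterates and their time derivatives, and is $O(2^{-n})$. The other is the part of $|u_{\rm app}|^2u_{\rm app}$ with $|k|>k_1$. Both are negligible in $[\cdot]_0$.

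The second of Eqs. (9) also bounds the norm of $b_{n+1}$ by one eighth of that of $b_n$, plus $O(\varepsilon)$. In $\mathcal S_\pm$, where $\dot\chi$ is negligible, the last term is $O(\varepsilon^2)$. Inserting these bounds in the first equation, we find for real $|t|\le T$

$$[b(t)]_0\lesssim\varepsilon,\qquad [b(\pm T)]_0\lesssim\varepsilon^2,\qquad \big[a(t)-e^{-ikz_1(t)}a_0\big]_0\lesssim\varepsilon\ln(1/\varepsilon). \tag{10}$$

Here $z_1=\int_{t_0}^t\partial_k\nu(0,t')dt'$, and we used $\nu=k\,\partial_k\nu(0,t)+O(k^2+\varepsilon^2)$.

### B. Initial and final states

The linear propagator of Eq. (3) is uniformly bounded in $[\cdot]_0$. Indeed, the transverse norm in its definition is equivalent to $\|(H(p+k,g)+C)\hat u\|_{L^2_y}$, which changes at a rate of at most $|\dot g|\,\|\hat u\|_{L^2_y}$. By Eq. (4) and Gronwall's inequality, small errors therefore grow by at most $Ce^{C\varepsilon^2\tau}$ in a time τ.

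For part (a), take $t_0=T$ and $(a_0,b_0)=(a_Q,b_Q)$. By Eq. (5), this is a fixed point of Eq. (9) when $g=1$. The first step is thus negligible in $\mathcal S_+$. The contraction estimate also holds within the shrinking squares $\mathcal S_+$, so $u_{\rm app}(T)-Q$ is negligible.

At $g=0$, the operator $R$ commutes with $\sigma_3$, the vector χ has no $|1\rangle$ component, and the nonlinearity multiplies each component by a scalar. In $\mathcal S_-$ the $|1\rangle$ component of $b_n$ is therefore at least halved in each step, up to a negligible term. Hence the $|1\rangle$ component of $u_{\rm app}(-T)$ is negligible.

We delete this component and use the remainder as the initial state. By Eq. (10) it has the stated shape, up to a translation. Gronwall's inequality shows that $[u(T)-Q]_0$ is negligible. Since $r$ is negligible, a second application extends this to $t\le c\varepsilon^{-3}$. For regular $p$, Result 1 with an exponentially small δ gives the exponentially long time.

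For part (b), take $t_0=-T$, $a_0=1_{|k|\le k_1}\hat A(k/\varepsilon)$ and $b_0=0$. By Eq. (10), $[u-u_{\rm app}]_0=O(\varepsilon^2)$ at $-T$, and hence at $T$. The claim follows from Eq. (10) and the elementary bounds $\|w\|_E\lesssim\varepsilon^{1/2}[w]_0$ and $\|a\chi_k\|_E\lesssim\varepsilon^{3/2}[a]_0$.

## V. SOLITON STABILITY

We now prove Result 1. Energy conservation controls all modes of positive energy once the modes of nonpositive energy are controlled. We cover the latter by finitely many cells in wave number and frequency, and construct an almost monotone quantity for each cell. By continuous dependence it suffices to consider $H^2$ solutions.

### A. Deviations from the soliton

Write $u=e^{i\theta}(Q+w)(y,z-Z)$ and $\eta=\varepsilon^{-3/2}\|w\|_E$. While η is small, the implicit function theorem fixes $\theta(t)$ and $Z(t)$ through

$$\mathrm{Re}\langle iQ,w\rangle=\mathrm{Re}\langle\partial_zQ,w\rangle=0, \tag{11}$$

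with $\eta(0)\lesssim\delta$. Boldface denotes a function paired with its complex conjugate, as in $\mathbf w=(w,\bar w)$. Equation (3) becomes

$$\dot{\mathbf w}=-i\mathcal H\mathbf w+\dot Z\partial_z\mathbf w+\boldsymbol\xi+\mathbf F . \tag{12}$$

Here $\xi=\dot Z\partial_zQ-i\dot\theta Q$ and $F=-i(\dot\theta w+F_2+r)$, where $F_2$ collects the terms quadratic and cubic in $w$. With $J=\mathrm{diag}(1,-1)$, the Bogoliubov operator is

$$\mathcal H=J\mathcal L=\mathcal H_0+JW,\qquad \mathcal H_0=\mathrm{diag}\big(L(D)-\mu,\ \mu-L(-D)\big).$$

The operator $\mathcal L$ is self-adjoint, and $W=O(\varepsilon^2)$ is the Hermitian matrix potential with

$$\tfrac12\langle\mathbf w,W\mathbf w\rangle=\int\left[|Q|^2|w|^2+2(\mathrm{Re}\,Q^\dagger w)^2\right].$$

Since $L(0)\chi_0=0$ and $(\chi_0,L'(0)\chi_0)=0$, the form of $\mathcal L$ is uniformly bounded in the energy norm. By gauge and translation invariance, $\mathcal L$ maps $iQ$ and $\partial_zQ$ to the negligible functions $ir$ and $\partial_zr$.

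Sources are measured by $\|F\|_*=\|\min(1,\varepsilon+|D|)F\|$. We have $\varepsilon\|w\|\le\|w\|_*\lesssim\|w\|_E$ and

$$\|w_1w_2w_3\|_*\lesssim\varepsilon^{-1}\|w_1\|_E\|w_2\|_E\|w_3\|_E . \tag{13}$$

For three parallel parts, this follows from the product rule and $\|w_\parallel\|_\infty\lesssim\varepsilon^{-1/2}\|w\|_E$. All other terms are bounded directly in $L^2$, using also $H^1\subset L^4\cap L^6$.

Differentiating Eq. (11) gives a linear system for $(\dot\theta,\varepsilon\dot Z)$. Its matrix is ε times a uniformly invertible one, and its right side is $O(\varepsilon^3\eta)+\mathcal E$ by Eqs. (7) and (13). Thus

$$|\dot\theta|+\varepsilon|\dot Z|\lesssim\varepsilon^2\eta+\mathcal E,\qquad \|F\|_*\lesssim\varepsilon^2\eta\|w\|_E+\mathcal E . \tag{14}$$

The atom number and $S(u)=\langle u,(L-\mu)u\rangle+\frac12\int|u|^4$ are conserved. Initially $S(u)-S(Q)\lesssim\varepsilon^3\delta^2+\mathcal E$. Convexity of the quartic term gives $S(Q+w)-S(Q)\ge2\mathrm{Re}\langle r,w\rangle+\langle w,(L-\mu)w\rangle$. Therefore

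$$|\mathrm{Re}\langle Q,w\rangle|\lesssim\varepsilon(\delta+\eta^2),\qquad \langle w,(L-\mu)w\rangle\le C\varepsilon^3\delta^2+\mathcal E . \tag{15}$$

### B. Spectral cells

Consider the compact set

$$\Gamma=\{(k,\lambda):\lambda\in\operatorname{spec}L(k),\ \lambda\le0\}.$$

For fixed $\lambda\le0$, the analytic family $L(k)-\lambda$ is Fredholm by (R1) and invertible at large $|k|$. It therefore fails to be invertible only at isolated $k$. Together with (R2) and $\beta>0$, this lets us surround each $(k_0,\lambda_0)\in\Gamma$ by an arbitrarily small closed rectangle $I\times\Lambda$ such that

$$\Lambda\cap\big[\operatorname{spec}L(k)\cup-\operatorname{spec}L(-k)\big]=\emptyset\quad\text{at both endpoints }k\text{ of }I. \tag{16}$$

One chooses $I$ first and Λ afterwards. There are three kinds of cells:

* The *soliton cell* is symmetric about $(0,0)$ and meets only the lowest branch.
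* A *nonresonant cell* is used when $-\lambda_0\notin\operatorname{spec}L(-k_0)$. We then require $\Lambda\cap-\operatorname{spec}L(-k)=\emptyset$ throughout $I$.
* A *resonant cell* is used at the remaining points, where (R2) applies.

For the last two kinds we take $0\notin I$. In each cell choose $\psi\in C_c^\infty(\Lambda)$ with $0\le\psi\le1$ and $\psi=1$ near $\lambda_0$, and take ψ even in the soliton cell. Finitely many of the interiors of the sets $I\times\{\psi=1\}$ cover Γ. We label these cells by $j$, with $j=0$ for the soliton cell. They do not depend on ε.

Writing $\psi(\lambda)=\int\check\psi(s)e^{-is\lambda}ds$, define

$$\Psi(\mathcal H)=\int\check\psi(s)e^{-\varepsilon s^2}e^{-is\mathcal H}ds,\qquad B=1_I\Psi(\mathcal H).$$

The entire function Ψ is the convolution of ψ with a Gaussian of variance $2\varepsilon$. Hence

$$|\Psi(\lambda)|\lesssim\exp\left[-d(\mathrm{Re}\,\lambda,\operatorname{supp}\psi)^2/8\varepsilon\right]\qquad(|\mathrm{Im}\,\lambda|\le\sqrt\varepsilon), \tag{17}$$

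where $d(\cdot,\cdot)$ is the distance on the line. Since $\|e^{-is\mathcal H}\|\le e^{C\varepsilon^2|s|}$, the operator $\Psi(\mathcal H)$ is uniformly bounded. It equals the Cauchy integral of $\Psi(\lambda)(\lambda-\mathcal H)^{-1}$ around the strip in Eq. (17). Duhamel's formula gives

$$\|\Psi(\mathcal H)-\Psi(\mathcal H_0)\|_{L^2\to H^2}\lesssim\varepsilon^2,\qquad \|\partial_zB-B\partial_z\|\lesssim\varepsilon^3 . \tag{18}$$

For the $H^2$ bound one applies the same formula to $\mathcal H\Psi(\mathcal H)$, after an integration by parts in $s$.

The essential property of $B$ is

$$\|\mathcal HB-B\mathcal H\|\le\mathcal E. \tag{19}$$

We prove it with exponential weights in $k$, in the manner of Combes and Thomas [18]. By Eqs. (4) and (7), $\|e^{\vartheta(D)/\varepsilon}We^{-\vartheta(D)/\varepsilon}\|\lesssim\varepsilon^2$ for every bounded real ϑ with Lipschitz constant one. Consequently $W$ connects sets of wave numbers at a fixed positive distance only negligibly. The commutator in Eq. (19) equals $J(W1_I-1_IW)\Psi(\mathcal H)$. It therefore suffices to show that $1_N\Psi(\mathcal H)$ is negligible for a small neighborhood $N$ of the endpoints of $I$.

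Take a slightly larger neighborhood $N'$ on which the spectrum of $\mathcal H_0$ stays a fixed distance from Λ, as Eq. (16) permits. Let $\mathcal H'$ be the compression of $\mathcal H$ to $k\in N'$. Duhamel's formula and the weighted bound give

$$\|1_N(e^{-is\mathcal H}-e^{-is\mathcal H'}1_{N'})\|\lesssim e^{C\varepsilon^2|s|-c/\varepsilon}.$$

Thus $1_N\Psi(\mathcal H)$ differs negligibly from $1_N\Psi(\mathcal H')1_{N'}$. The resolvent of $\mathcal H'$ is uniformly bounded when $\mathrm{Re}\,\lambda$ lies in a fixed neighborhood of Λ. That part of the strip can be removed from the region enclosed by the Cauchy contour. Equation (17) then makes $\Psi(\mathcal H')$ negligible, which proves Eq. (19).

Let $\|\cdot\|_{(j)}$ denote the energy norm for $j=0$ and the $L^2$ norm otherwise. Equations (17) and (18) imply

$$\|B_j\mathbf F\|_{(j)}\lesssim\|F\|_* \tag{20}$$

for every $F$. Conversely, the cells and the energy together control $w$:

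$$c\|w\|_E^2\le\langle w,(L-\mu)w\rangle+C\sum_j\|B_j\mathbf w\|_{(j)}^2 . \tag{21}$$

To see this, put $m_0=\varepsilon^2+k^2$ and $m_j=1$ for $j\geq1$. On the spectrum of $L(k)$ consider the function

$$\lambda-\mu+C\sum_jm_j1_{I_j}(k)\Psi_j(\lambda-\mu)^2 .$$

On a short arc $\lambda=\Omega(k)$ through the origin, it exceeds $c(\varepsilon^2+k^2)$ if $C$ is large. Off this arc, compactness shows that either $\lambda\ge c$ or the sum is at least $c$. The function then exceeds $c(1+|\lambda|)$. Since $\chi_k-\chi_0=O(k)$, the spectral theorem gives Eq. (21) with $\mathcal H_0$ in place of $\mathcal H$. By Eq. (18), restoring $\mathcal H$ costs $O(\varepsilon^2\|w\|_E^2)$, which is absorbed.

### C. Control of each cell

For every cell we construct a quadratic quantity $G$ such that

$$\begin{gathered}|G|\lesssim\varepsilon^3\eta^2,\qquad \dot G\le C\varepsilon^5\eta^3+\mathcal E,\\ c\|B\mathbf w\|^2_{(j)}\le G+C\varepsilon^3(\delta^2+\eta^4+\varepsilon\eta^2).\end{gathered} \tag{22}$$

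The filtered function $\mathbf h=B\mathbf w$ satisfies

$$\dot{\mathbf h}=-i\mathcal H\mathbf h+\dot Z\partial_z\mathbf h+B\boldsymbol\xi+B\mathbf F+\mathbf e, \tag{23}$$

where $\|\mathbf e\|\lesssim\varepsilon^3\eta\|w\|_E+\mathcal E$ by Eqs. (14), (18) and (19). Since $\mathcal H\boldsymbol\xi$ is negligible, $B\boldsymbol\xi=\Psi(0)1_I\boldsymbol\xi+\mathcal E$. This is negligible for $j\geq1$. For $j=0$, Eq. (19) shows that $\mathcal LB\boldsymbol\xi$ is negligible. In all three cases below, the first bound in Eq. (22) follows from Eq. (20).

*Nonresonant cells.* Take $G=\langle\mathbf h,J\mathbf h\rangle$. By Eqs. (17) and (18), the second component of $\mathbf h$ is $O(\varepsilon^2\|w\|)$, so $G=\|\mathbf h\|^2+O(\varepsilon^2\|w\|_E^2)$. The first two terms in Eq. (23) conserve $G$ exactly. Equations (14) and (20) bound the others, giving Eq. (22).

*Soliton cell.* Take $G=-\frac12\langle\mathbf h,\mathcal L\mathbf h\rangle$, which the flow of $\mathcal H$ conserves. The transport term contributes at most $C|\dot Z|\,\|\partial_zW\|_\infty\|w\|^2$. The source $B\mathbf F$ is estimated by Eq. (20) and the form bound on $\mathcal L$. For $\mathbf e$ we use $\|\mathcal L\mathbf h\|\lesssim\|w\|_E$, which follows from Eq. (18). All these contributions are $O(\varepsilon^5\eta^3)+\mathcal E$.

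By the symmetry of the cell, $\mathbf h=(h,\bar h)$. Up to $O(\varepsilon\|w\|_E)$ in $H^2$, we have $\hat h=\hat\alpha\chi_k$ with $\hat\alpha=1_I\Psi(\Omega-\mu)(\chi_k,\hat w)$. Equation (7) gives

$$G\ge\beta\int\Big\{(1-C|I|)|\alpha'|^2+\varepsilon^2|\alpha|^2-\varepsilon^2\mathrm{sech}^2(\varepsilon z)\big[6(\mathrm{Re}\,\alpha)^2+2(\mathrm{Im}\,\alpha)^2\big]\Big\}dz-C\varepsilon\|w\|_E^2 .$$

We use Weinstein's coercivity estimate [13]. For all $\varphi\in H^1(\mathbb R)$,

$$\int\Big\{|\varphi'|^2+|\varphi|^2-\mathrm{sech}^2\big[6(\mathrm{Re}\,\varphi)^2+2(\mathrm{Im}\,\varphi)^2\big]\Big\}\ge c\|\varphi\|_{H^1}^2-C\sum_\zeta(\mathrm{Re}\langle\zeta,\varphi\rangle)^2,$$

where ζ runs over $\mathrm{sech}$, $i\,\mathrm{sech}$ and $\mathrm{sech}'$. We take $I$ small enough to absorb $C|I|$. For $\zeta_\varepsilon=\varepsilon^{1/2}\zeta(\varepsilon z)$, we have $\langle\zeta_\varepsilon,\alpha\rangle=\langle\zeta_\varepsilon\chi_0,w\rangle+O(\varepsilon\|w\|)$. Equations (7), (11) and (15) then give

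$$\varepsilon^2\sum_\zeta(\mathrm{Re}\langle\zeta_\varepsilon,\alpha\rangle)^2\lesssim\varepsilon^3(\delta^2+\eta^4+\varepsilon^2\eta^2).$$

After rescaling, this proves the last bound in Eq. (22).

*Resonant cells.* Here $\langle\mathbf h,J\mathbf h\rangle$ is indefinite. We show instead that the emitted pairs leave the soliton, using a positive commutator as in scattering theory [19]. Define

$$n(z)=\varepsilon\int\frac{\|Q(z')\|^2_{H^2_y}+\varepsilon^{-2}\|\partial_zQ(z')\|^2_{H^2_y}}{1+\varepsilon^2(z-z')^2}\,dz',\qquad \rho=\sqrt n,\qquad Y(z)=\int_{-\infty}^zn .$$

Equation (7) and the one-dimensional Sobolev inequality give

$$|W|\lesssim n\lesssim\varepsilon^2,\qquad |Y|\lesssim\varepsilon,\qquad |n'|\le\varepsilon n,\qquad \rho(z)\lesssim(1+\varepsilon|z-z'|)\rho(z').$$

By Young's inequality, an operator-valued multiplier $m(k)$ supported in a fixed compact set therefore satisfies

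$$\|\rho\,m(D)\mathbf h\|\lesssim\|m\|_{C^3}\|\rho\mathbf h\| . \tag{24}$$

By (R2), for $k$ near $k_0$ each block of $\mathcal H_0$ has exactly one simple branch $\lambda_l(k)$, $l=1,2$, in a fixed neighborhood of $\lambda_0$. Let $\alpha_l$ be the amplitudes of $\mathbf h$ on these branches, and let $\mathbf h^\flat$ be the remainder.

We first show that $\mathbf h^\flat$ is generated only near the soliton. Take a second cutoff $\tilde\psi$, supported inside the neighborhood just mentioned and equal to one near Λ. Equation (17) and its analogue for $1-\tilde\Psi$ make $\Psi(\mathcal H)[1-\tilde\Psi(\mathcal H)]$ negligible. With Eq. (19), this gives $\mathbf h=\tilde\Psi(\mathcal H)\mathbf h+\mathcal E$. Off the two branches $\tilde\Psi(\mathcal H_0)$ is negligible, so

$$\|\mathbf h^\flat\|\le\|[\tilde\Psi(\mathcal H)-\tilde\Psi(\mathcal H_0)]\mathbf h\|+\mathcal E\lesssim\varepsilon\|\rho\mathbf h\|+\mathcal E .$$

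The last step uses Duhamel's formula and $\|We^{-is\mathcal H_0}\mathbf h\|\lesssim\varepsilon(1+|s|)^3\|\rho\mathbf h\|$, a case of Eq. (24). Since $\rho\lesssim\varepsilon$, we conclude that

$$\|\rho\mathbf h\|^2\lesssim\sum_l\|\rho\alpha_l\|^2+\mathcal E . \tag{25}$$

Let $s_l$ be the sign of $\lambda_l'(k_0)$. If $I$ is small, we can extend $\lambda_l$ from $I$ to the line as an affine function plus a function in $C_c^\infty$, keeping $s_l\lambda_l'\ge c$. The properties of $n$ imply

$$Y(z)-Y(z')=(z-z')\rho(z)\rho(z')\left[1+O\big(\varepsilon(1+|z-z'|)^3\big)\right].$$

Inserting this in the integral kernel of the commutator gives

$$s_l\langle\alpha_l,i[\lambda_l(D),Y]\alpha_l\rangle=s_l\langle\rho\alpha_l,\lambda_l'(D)\rho\alpha_l\rangle+O(\varepsilon)\|\rho\alpha_l\|^2\ge c\|\rho\alpha_l\|^2 .$$

For a large constant $C_2$, set

$$G=\|\mathbf h\|^2-C_2\sum_ls_l\langle\alpha_l,Y\alpha_l\rangle=[1+O(\varepsilon)]\,\|\mathbf h\|^2 .$$

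Using Eq. (24) for the terms containing $W$, the contribution of $-i\mathcal H\mathbf h$ to $\dot G$ is at most

$$C(1+C_2\varepsilon)\|\rho\mathbf h\|^2-cC_2\sum_l\|\rho\alpha_l\|^2 .$$

The first term is the gain from pair emission, and the second is the outflow. By Eq. (25), their sum is at most $\mathcal E$ if $C_2$ is large and ε is small. The transport term adds $O(|\dot Z|\varepsilon^2\|\mathbf h\|^2)$, and the sources are bounded as for nonresonant cells. This proves Eq. (22) in the last case.

### D. Lifetime

Combining Eqs. (15), (21) and (22), we obtain, as long as η is small,

$$\eta^2(t)\le C\delta^2+C(\varepsilon+\eta^2)\eta^2+C\int_0^t\varepsilon^2\eta^3dt'+(1+t)\mathcal E .$$

The second term is absorbed on the left. Suppose that $\eta\le C_3\delta$ up to a time $t\le c_3/(\varepsilon^2\delta)$. If the constant in $\delta\ge e^{-c/\varepsilon}$ is small enough, the last term is at most $\delta^2$. Then

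$$\eta^2(t)\le C(1+c_3C_3^3)\delta^2 .$$

Choosing $C_3$ large and then $c_3,\delta_0$ small improves the assumption to $\eta\le C_3\delta/2$. By continuity the bound holds on the whole interval. This proves Result 1 and completes the proof of Result 2.

## VI. SUMMARY AND CONCLUSION

We have shown that a smooth ramp of the Raman coupling converts a one-component repulsive condensate into a bright gap soliton with exponentially small loss. At regular carriers the soliton survives for an exponentially long time, despite resonant emission of atom pairs. In one dimension this covers every $M<1/2$ and all but finitely many carriers $p>0$ of negative mass. Each such carrier is also covered in two and three dimensions for sufficiently deep traps.

The creation result and the lifetime $c\varepsilon^{-3}$ need no regularity assumption. By Eq. (2), they apply at small $p$ to the values $\kappa=1$, $M=0.06$ of Ref. [1]. For $d=2,3$ that particular trap violates (R1) at small $p$, and we do not claim the exponential lifetime for it.

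The results are asymptotic in the soliton width, and the constants have not been evaluated. They give lower bounds on the lifetime within mean-field theory, without spontaneous emission or quantum fluctuations. Narrow solitons and traps with open transverse continuum channels remain to be treated.
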